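\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sJ}{\mathscr{J}}
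\newcommand{\sK}{\mathscr{K}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\oK}{\mathsf{K}}
\newcommand{\oA}{\mathsf{A}}
\newcommand{\oL}{\mathsf{L}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\us}{\bar{\sigma}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[A short proof for controlled McKean--Vlasov SPDEs]
{A short proof of the limit theorem for\\ controlled McKean--Vlasov SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Criens' limit theorem for controlled mean field
SPDEs in the variational framework, which comprises existence, set-valued
propagation of chaos and convergence of value functions. Particle systems are
obtained from an explicit delayed Galerkin scheme in one passage to the limit.
They are coupled to conditionally independent mean field solutions through a
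second moment inequality that survives ordinary convergence in law. The proof
needs no existence theorem for equations with random coefficients, no
weak-strong topology and no analysis of extreme points.
\end{abstract}

\maketitle

\section{Introduction}

Mean field control replaces a large, centrally steered population by a single
equation of McKean--Vlasov type; see \cite{CD} for background. For finite
dimensional diffusions this replacement was justified by Lacker \cite{L17} and,
with common noise, by Djete, Possama\"i and Tan \cite{DPT}. Criens \cite{C}
proved a corresponding theorem for stochastic PDEs in the variational setting of
Pardoux \cite{P} and Krylov--Rozovskii \cite{KR}. Here we give a simpler proof of
his theorem.

The particles start at a point $x$ and solve
\[
dY^k_t=\int b(f,t,Y^k_t,\nu_t)\,\fm^k_t(df)\,dt+\us(\fm^k_t,t,Y^k_t,\nu_t)\,dW^k_t,
\qquad \nu_t=\frac1n\sum_{i=1}^n\delta_{Y^i_t},
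\]
with relaxed controls $\fm^1,\dots,\fm^n$. The set $\cR^n(x)$ collects the laws
of the empirical measure of states and controls. The set $\cR^0(x)$ collects the
laws of random solutions to the mean field equation, in which $\nu_t$ is
replaced by the law of the state.

The theorem has a probabilistic part and a control part. The first says that
these sets are nonempty and compact and that $\cR^n(x)\to\cR^0(x)$ in the
Hausdorff metric, uniformly for $x$ in compact sets. The second says that the
associated value functions converge. Continuity, coercivity and growth suffice
for compactness and for identifying limits of particle systems. To approximate
every element of $\cR^0(x)$ one also assumes monotonicity. We prove all seven
assertions of the theorem, with the same moment constraint as in \cite{C}. One
misprint in the monotonicity condition has to be corrected, see
Remark~\ref{rem:main}~(i).

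Let us describe how the proofs differ. The hardest assertion is the
approximation of $\cR^0(x)$. In \cite{C}, the particles are driven by the same
Brownian motions as independent copies of a mean field solution. Since $\us$
need not be continuous in the control, this calls for a weak existence theorem
that preserves a given noise. It is derived there from the Jacod--M\'emin
theorem \cite{JM} by two successive limits in the weak-strong topology. The
coupling approximates point masses, and the rest of $\cR^0(x)$ is reached
through the Krein--Milman theorem and a description of extreme points. We make
three changes.
\begin{enumerate}[label=(\alph*)]
\item \emph{The noise is not carried to the limit.} Gronwall's argument only
needs a bound on the second moment of the martingale part of the difference of
the two systems. This bound, \eqref{eq:key} below, is obtained from an
approximating scheme and is stable under convergence in law.
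\item \emph{The scheme is explicit.} A delay makes it solvable step by step for
any given noise and controls, and a radial retraction bounds its coefficients
without spoiling coercivity. A single limit theorem,
Proposition~\ref{prop:closed}, then gives existence, closedness and the coupling.
\item \emph{The mean field law is sampled at time zero.} This treats all
elements of $\cR^0(x)$ at once.
\end{enumerate}

Several ingredients are borrowed. The overall plan is that of \cite{L17,C} and
rests on the compactification method of \cite{EKNJ}. The compactness criterion
on path space and the Galerkin basis come from Goldys, R\"ockner and Zhang
\cite{GRZ}; for lifting compactness to Wasserstein spaces compare \cite{L15}.
The moment computation, with its constants, is adapted from \cite{C}. The
orthogonality argument in Proposition~\ref{prop:mf} is classical, see
\cite{BKKX,C}. Synchronous coupling is the method of \cite{S}, conditionally
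independent copies are familiar from models with common noise \cite{DPT}, and
the delay is Tonelli's device for ordinary differential equations. Related limit
theorems are proved in \cite{CR} for controlled equations in the semigroup
setting and in \cite{HLL,HLY} for uncontrolled variational equations.

Section~\ref{sec:main} contains the setting and the theorem, and
Section~\ref{sec:proof} the proof. The standard results we rely on are stated in
Appendix~\ref{sec:app}. No result of \cite{C} is used.

\smallskip\noindent
{\bf Remarks on Notation.}
We write $\mu(g)=\int g\,d\mu$ and $\av_k=\frac1n\sum_{k=1}^n$. The empirical
measure of an $n$-tuple $z$ is $\sS_n(z)=\av_k\delta_{z^k}$. The value of $C$
may differ between occurrences. If one Polish space embeds continuously in
another, we identify its Borel sets with Borel sets of the larger space.

\section{The Limit Theorem in the Variational Framework}\label{sec:main}

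\subsection{The Setting and Notation}
We have continuous dense embeddings $\bY\subset\bH\subset\bX\subset\bV$, where
$\bY$ is a separable reflexive Banach space and the others are separable Hilbert
spaces. They give two Gelfand triples,
\[
\bV^*\subset\bH\subset\bV,\qquad \bY\subset\bX\subset\bY^*.
\]
The norm of $\bH$ is $|\cdot|$, extended by $\infty$ to $\bV$. The pairing of
$\bV$ and $\bV^*$ is $\la\cdot,\cdot\ra$, and that of $\bY$ and $\bY^*$ is
$\la\cdot,\cdot\ra_\bY$. The noise is cylindrical over a separable Hilbert space
$\bU$, and $\|\cdot\|$ is the Hilbert--Schmidt norm on $L_2(\bU;\bH)$. The
parameters satisfy
\[
T,\lambda>0,\quad \alpha,\gamma>1,\quad \beta\ge2\vee\gamma,\quad
2\eta\ge\alpha\vee\beta,\quad \eta>2,\quad \alpha>\varrho\ge1.
\]
The function $\cN\colon\bY\to[0,\infty]$ is lower semicontinuous, vanishes only
at $0$, satisfies $\cN(cy)\le c^\alpha\cN(y)$ for $c\ge0$, and $\{\cN\le1\}$ is
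relatively compact in $\bY$.

Paths lie in $\Omega=C([0,T];\bV)\cap L^\alpha([0,T];\bY)$, whose metric
$m_\Omega$ is given by the sum of the two norms. Let $F$ be a compact metrizable
space. Controls lie in the space $\bM$ of measures on $[0,T]\times F$ with
Lebesgue first marginal, which is compact and metrizable in the weak topology.
We give $\Theta=\Omega\times\bM$ the sum metric $m_\Theta$ and fix
$\theta_0\in\Theta$. The coordinates on $\Theta$ are $(X,M)$, and $\cO_t$ is
generated by their restrictions to $[0,t]$. We fix a predictable disintegration
$M(dt,df)=\fm_t(M)(df)\,dt$, see \cite[Lemma~3.2]{L15}.

For a Polish metric space $E$, $(\cP^p(E),\w^E_p)$ is the $p$-Wasserstein space
and $\|\mu\|_{p,E}$ is the $p$-th root of the $p$-th moment of $\mu$. The space
$\cP^{2\eta}_\varrho(\bH)$ is $\cP^{2\eta}(\bH)$ with the metric
$\w^\bV_\varrho$. For $\mu\in\cP(\Theta)$ put $\mu_t=\mu\circ X_t^{-1}$. We denote
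the metric of $\cP^\varrho(\cP^\varrho(\Theta))$ by $\w$, and the Hausdorff metric
on its nonempty compact subsets by $\mathsf h$.

The \emph{energy} of $\theta=(\omega,m)\in\Theta$ is
\[
\Phi(\theta)=\Phi(\omega)=\sup_{t\le T}|\omega_t|^{2\eta}
+\int_0^T(1+|\omega_s|^\beta)\,\cN(\omega_s)\,ds .
\]
For $p\ge1$ and $x\in\bH$ let
\[
\varkappa_p(x)=(1+2|x|^{2p})e^{6\lambda pT(1+20p)},\qquad
\varkappa'_p(x)=\frac{|x|^{2p}+3\lambda p(2p+1)T\varkappa_p(x)}{2p}.
\]
Fix a continuous $\varkappa\colon\bH\to\bR_+$, bounded on bounded sets, with
$\varkappa\ge\varkappa_\eta+\varkappa'_1+\varkappa'_{\beta/2+1}$. This is the lower
bound imposed in \cite{C}. The moment constraint is
\[
\sJ(x)=\Big\{Q\in\cP(\cP(\Theta))\colon\int\mu(\Phi)\,Q(d\mu)\le\varkappa(x)\Big\}.
\]

\subsection{The Coefficients}
Let $b$ and $\sigma$ be Borel maps from
$F\times[0,T]\times\bY\times\cP^{2\eta}_\varrho(\bH)$ into $\bV$ and
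$L_2(\bU;\bH)$, with $\|\sigma\|$ bounded in the first variable when the others
are fixed. Let $\us$ be a Borel $L_2(\bU;\bH)$-valued map such that
\[
\us\us^*(a,t,y,\mu)=\int\sigma\sigma^*(f,t,y,\mu)\,a(df),\qquad a\in\cP(F).
\]
We also write $b(a,t,y,\mu)=\int b(f,t,y,\mu)\,a(df)$. Inequalities in the next
two conditions are required for all values of the arguments.

\begin{condition}\label{cond1}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The embedding $\bV^*\subset\bY$ is compact.
\item For $v\in\bV^*$ and each $t$, the maps $\la b(f,t,y,\mu),v\ra$ and
$\sigma^*(f,t,y,\mu)v$ are continuous in $(f,y,\mu)$. The first is bounded,
uniformly in $(f,t)$, when $(y,\mu)$ ranges over a compact set.
\item For $v\in\bV^*$ and $y\in\bY$,
\begin{align}
\la b(f,t,v,\mu),v\ra&\le\lambda(1+|v|^2+\|\mu\|_{2,\bH}^2)-\cN(v),\label{eq:coe}\\
\|b(f,t,y,\mu)\|_\bV^\gamma+\|\sigma(f,t,y,\mu)\|^{2\gamma}
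&\le\lambda\big((1+\cN(y))(1+|y|^\beta)+\|\mu\|_{\beta,\bH}^\beta\big),\label{eq:growth}\\
\|\us(a,t,y,\mu)\|^2&\le\lambda(1+|y|^2+\|\mu\|_{2,\bH}^2).\label{eq:lin}
\end{align}
\end{enumerate}
\end{condition}

\begin{condition}\label{cond2}
The drift $b$ takes values in $\bY^*$, and for some constant $C$,
\begin{align}
\|b(f,t,y,\mu)\|_{\bY^*}^{\alpha/(\alpha-1)}
&\le C\big((1+\cN(y))(1+|y|^\beta)+\|\mu\|_{\beta,\bH}^\beta\big),\label{eq:growth2}\\
\la y-y',b(f,t,y,\mu)-b(f,t,y',\mu')\ra_\bY
&\le C\big(\|y-y'\|_\bX^2+\w_2^\bX(\mu,\mu')^2\big),\label{eq:mono}\\
\|\us(a,t,y,\mu)-\us(a,t,y',\mu')\|^2_{L_2(\bU;\bX)}
&\le C\big(\|y-y'\|_\bX^2+\w_2^\bX(\mu,\mu')^2\big).\label{eq:lip}
\end{align}
\end{condition}

Condition~\ref{cond2} presupposes an identification of elements of $\bV$ with
elements of $\bY^*$. As in \cite{C}, it is understood to be consistent with the
inclusions of $\bX$ and with integration, so that the state equation can be read
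in either space.

\subsection{Particle Systems and their Mean Field Limits}
For a measure $\mu$ on $\Theta$, the state equation is the identity in $\bV$
\begin{equation}\label{eq:SE}
X_t=X_0+\int_0^tb(\fm_s(M),s,X_s,\mu_s)\,ds+\int_0^t\us(\fm_s(M),s,X_s,\mu_s)\,dW_s,
\quad t\le T.
\end{equation}
When the energies are finite, the integrals exist by \eqref{eq:growth} and
\eqref{eq:lin}, and \eqref{eq:SE} is equivalent to its version tested against
$\bV^*$.

\begin{definition}
For $n\ge1$, a law $P$ of $(\theta^k)_{k\le n}=(X^k,M^k)_{k\le n}$ on $\Theta^n$
belongs to $\cC^n(x)$ if $P\circ\sS_n^{-1}\in\sJ(x)$, all $X^k_0=x$ a.s., and a
standard extension of the canonical space carries independent cylindrical
Brownian motions $W^k$ such that each $(X^k,M^k,W^k)$ satisfies \eqref{eq:SE}
with $\mu=\sS_n(\theta^1,\dots,\theta^n)$. Put
$\cR^n(x)=\{P\circ\sS_n^{-1}\colon P\in\cC^n(x)\}$.
\end{definition}

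\begin{definition}
A law $\mu$ on $\Theta$ belongs to $\cC^0(x)$ if $\mu(\Phi)<\infty$, $X_0=x$
a.s., and \eqref{eq:SE} holds with this $\mu$ for a cylindrical Brownian motion
on a standard extension of $(\Theta,(\cO_t),\mu)$. Put
$\cR^0(x)=\{Q\in\sJ(x)\colon Q(\cC^0(x))=1\}$.
\end{definition}

\subsection{Main Result}
A function $\psi\colon\cP^\varrho(\Theta)\to\bR$ is a \emph{payoff} if
$|\psi(\mu)|\le C(1+\|\mu\|^\varrho_{\varrho,\Theta})$ for some $C$. Its value
functions are $V^n_\psi(x)=\sup_{Q\in\cR^n(x)}Q(\psi)$, $n\ge0$.

\begin{theorem}[Criens \cite{C}]\label{thm}
Let $x^n\to x^0$ in $\bH$. Under Condition~\ref{cond1}:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $n\ge0$, $\cR^n(x^n)$ is a nonempty compact subset of
$\cP^\varrho(\cP^\varrho(\Theta))$.
\item If $Q^n\in\cR^n(x^n)$ for $n\ge1$, then $(Q^n)$ is relatively compact for
$\w$ and its accumulation points lie in $\cR^0(x^0)$.
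\item $\limsup_nV^n_\psi(x^n)\le V^0_\psi(x^0)$ for upper semicontinuous payoffs $\psi$.
\end{enumerate}
Under Conditions~\ref{cond1} and~\ref{cond2}:
\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item Each $Q^0\in\cR^0(x^0)$ is the $\w$-limit of a sequence $Q^n\in\cR^n(x^n)$.
\item $\liminf_nV^n_\psi(x^n)\ge V^0_\psi(x^0)$ for lower semicontinuous payoffs $\psi$.
\item For continuous payoffs $\psi$, the function $V^0_\psi$ is continuous and
$V^n_\psi\to V^0_\psi$ uniformly on compact subsets of $\bH$.
\item The map $x\mapsto\cR^0(x)$ is $\mathsf h$-continuous, and
$\mathsf h(\cR^n(x),\cR^0(x))\to0$ uniformly on compact subsets of $\bH$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
(i) In \cite{C}, the Wasserstein distance in \eqref{eq:mono} and \eqref{eq:lip}
is displayed without the square, although the proof and the example there use
the square. It cannot be left out. Let all spaces be $\bR$, let $F$ be a point,
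$\sigma=0$, $\cN(y)=y^2$, $\lambda=\alpha=\beta=\gamma=2$, $\eta=3$, $\varrho=1$ and
$b=((\int z\,\mu(dz))^+\wedge1)^{1/2}$. The conditions without the square hold.
Particles started at $x^n=1/n$ stay above $(t^2/4)\wedge1$, whereas the zero path
solves the mean field equation from $x^0=0$. So (iv) fails.

(ii) In \cite{C}, Condition~\ref{cond1}~(ii) also asks for continuity and local
boundedness of $\us^*v$. We do not need to assume this.
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Condition~\ref{cond1} is in force throughout. We first establish a martingale
characterization, compactness, two limit theorems and the scheme, and then prove
(i)--(vii) in order.

Since $\bV^*\subset\bH$ is compact, the spectral theorem gives an orthonormal
basis $(e_i)$ of $\bH$ that is an orthogonal basis of $\bV^*$. Then
$\|z\|_\bV^2=\sum_i\la z,e_i\ra^2/\|e_i\|_{\bV^*}^2$, so
$\Pi_jz=\sum_{i\le j}\la z,e_i\ra e_i$ is a contraction of both $\bH$ and $\bV$.
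Let $\bH_j$ be its range, $\bH_\infty=\bigcup_j\bH_j$, and let $D$ be the rational
span of the $e_i$.

\subsection{A martingale characterization}
For $\theta=(\omega,m)$ and $\mu$ with $\Phi(\theta)+\mu(\Phi)<\infty$, and for
$v\in\bH_\infty$, put
\begin{align*}
\oK^v_t(\theta,\mu)&=\la\omega_t-\omega_0,v\ra
-\int_0^t\!\!\int\la b(f,s,\omega_s,\mu_s),v\ra\,m(ds,df),\\
\oA^v_t(\theta,\mu)&=\int_0^t\!\!\int\|\sigma^*(f,s,\omega_s,\mu_s)v\|_\bU^2\,m(ds,df).
\end{align*}
As $2\eta\ge\beta\vee4$, the bounds \eqref{eq:growth} and \eqref{eq:lin} give, with
coefficients evaluated at $(s,\omega_s,\mu_s)$,
\begin{equation}\label{eq:basic}
\int_0^T\sup_f\big(\|b\|_\bV^\gamma+\|\sigma\|^{2\gamma}\big)\,ds
+\operatorname*{ess\,sup}_{s\le T}\sup_a\|\us\|^4\le C(1+\Phi(\theta)+\mu(\Phi)).
\end{equation}

An \emph{$n$-system} consists of a filtered probability space, adapted
$\Theta$-valued variables $\theta^k=(X^k,M^k)$, $k\le n$, and a random
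$\mu\in\cP^\varrho(\Theta)$ such that $(\mu_t)$ is adapted and the energy
$E[\mu(\Phi)+\sum_k\Phi(\theta^k)]$ is finite. We write $b^k_s$ and $\sigma^k_s$
for the values of $b$ and $\us$ at $(\fm_s(M^k),s,X^k_s,\mu_s)$. The system is a
\emph{solution} if, on a standard extension, every $\theta^k$ satisfies
\eqref{eq:SE} with this $\mu$, for independent cylindrical Brownian motions $W^k$.

\begin{lemma}\label{lem:mg}
An $n$-system is a solution if and only if, for all $v_1,\dots,v_n\in D$,
\begin{equation}\label{eq:mg}
\oK=\sum_k\oK^{v_k}(\theta^k,\mu)\quad\text{and}\quad
\oK^2-\sum_k\oA^{v_k}(\theta^k,\mu)\quad\text{are martingales.}
\end{equation}
\end{lemma}

\begin{proof}
For a solution, $\oK=\sum_k\la\int_0^\cdot\sigma^k_s\,dW^k_s,v_k\ra$ has quadratic
variation $\sum_k\oA^{v_k}$. It is bounded in $L^4$ by \eqref{eq:basic} and
Burkholder's inequality, which gives \eqref{eq:mg}. Conversely, apply
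Lemma~\ref{app:rep} to the diagonal operator $(\sigma^1,\dots,\sigma^n)$ from
$\bU^n$ to $\bH^n$, and use that $D$ separates the points of $\bV$.
\end{proof}

Property \eqref{eq:mg} passes to smaller filtrations to which the system is
adapted. Hence a solution on any space with $\mu=\sS_n(\theta^1,\dots,\theta^n)$,
$X^k_0=x$ and $E\mu(\Phi)\le\varkappa(x)$ has its law in $\cC^n(x)$.

The $\sigma$-field $\cO_s$ is generated by countably many continuous functions,
namely $\la X_u,e_i\ra$ for rational $u\le s$ and $M(g)$ for $g$ in a countable
dense set of continuous functions vanishing on $[s,T]\times F$. Let $\sT_s$
consist of $1$ and the finite products of their arctangents. By
Lemma~\ref{lem:mg}, the monotone class theorem and path continuity, a law $\mu$
with $\mu(\Phi)<\infty$ and $\mu_0=\delta_x$ is in $\cC^0(x)$ exactly when the
countably many integrals
\begin{equation}\label{eq:Delta}
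\Delta(\mu)=\int\zeta(\theta)\,(\oL_t-\oL_s)(\theta,\mu)\,\mu(d\theta)
\end{equation}
exist and vanish. Here $\oL\in\{\oK^v,(\oK^v)^2-\oA^v\}$, $v\in D$, $s<t$ are
rational multiples of $T$, and $\zeta\in\sT_s$. In particular, $\cC^0(x)$ is Borel.

\subsection{Compactness properties}
Let $\vartheta=\frac15\wedge(1-\frac1\gamma)$, let $[\omega]$ be the
$\vartheta$-H\"older seminorm of $\omega$ in $\bV$, and put
\[
\Psi(\theta)=\Psi(\omega)=\Phi(\omega)+[\omega],\qquad
\sK_R=\Big\{Q\colon\int\mu(\Psi)\,Q(d\mu)\le R\Big\}.
\]

\begin{lemma}\label{lem:comp}
The function $\Phi$ is lower semicontinuous and
$m_\Theta(\cdot,\theta_0)^\alpha\le C(1+\Phi)$. The sublevel sets of $\Psi$ are
compact in $\Theta$, and $\sK_R$ is compact in $\cP^\varrho(\cP^\varrho(\Theta))$.
\end{lemma}

\begin{proof}
The norm $|\cdot|$ is lower semicontinuous on $\bV$, and convergence in $\Omega$
implies a.e.\ convergence in $\bY$ along a subsequence. So $\Phi$ and $\Psi$ are
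lower semicontinuous by Fatou's lemma. The set $B=\{\cN\le1\}$ is compact in
$\bY$. Scaling gives $\|y\|_\bY^\alpha\le C\cN(y)$, and the bound on $m_\Theta$
follows because $\alpha\le2\eta$.

For $\varepsilon>0$ there is $C_\varepsilon$ with
$\|z\|_\bY^\alpha\le\varepsilon+C_\varepsilon\|z\|_\bV^\alpha$ on the compact set
$B-B$. Dividing $y$ and $y'$ by $(\cN(y)+\cN(y'))^{1/\alpha}$, we get
\[
\|y-y'\|_\bY^\alpha\le\varepsilon(\cN(y)+\cN(y'))+C_\varepsilon\|y-y'\|_\bV^\alpha .
\]
The embedding $\bH\subset\bV$ is compact by duality. By Arzel\`a--Ascoli, a
sequence of paths with $\Psi\le R$ has a subsequence converging uniformly in
$\bV$, and by the last display this subsequence is Cauchy in $\Omega$. As $\bM$
is compact, so is $\{\Psi\le R\}$.

Consequently $\{\mu\colon\mu(\Psi)\le R\}$ is tight, weakly closed and has bounded
moments of order $\alpha>\varrho$. It is therefore compact in
$\cP^\varrho(\Theta)$ by Lemma~\ref{app:W}~(a). Moreover
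$\w^\Theta_\varrho(\mu,\delta_{\theta_0})^\alpha\le C(1+\mu(\Psi))$. Repeating this
argument with $\mu\mapsto\mu(\Psi)$ in place of $\Psi$ shows that $\sK_R$ is compact.
\end{proof}

\begin{lemma}\label{lem:holder}
Take an $n$-system and a cylindrical Brownian motion $W$ on its space, and let
$\Pi$ be the identity or some $\Pi_j$. Then
$U=\int_0^\cdot\Pi b^k_s\,ds+\int_0^\cdot\Pi\sigma^k_s\,dW_s$ satisfies
\[
E\,[U]\le C\big(1+E\Phi(\theta^k)+E\mu(\Phi)\big),
\]
where $C$ is independent of $n$, $\Pi$ and the system. In particular, for $x$ in a
bounded set, all $\cR^n(x)$, $n\ge0$, lie in one set $\sK_R$.
\end{lemma}

\begin{proof}
An increment of the drift over $[s,t]$ has $\bV$-norm at most
$|t-s|^{1-1/\gamma}(\int_0^T\|b^k_u\|_\bV^\gamma du)^{1/\gamma}$. An increment of
the stochastic integral has fourth moment at most
$C|t-s|^2E\operatorname{ess\,sup}_u\|\sigma^k_u\|^4$. Now use \eqref{eq:basic} and
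Lemma~\ref{app:ineq}~(b). For the last claim, average the estimate over $k$ if
$n\ge1$. If $n=0$, apply it to each $\mu\in\cC^0(x)$ and integrate.
\end{proof}

\subsection{Passing to the limit}
On a finite product of Polish spaces, define the energy of a point by adding
$\Phi$ over its coordinates in $\Omega$ or $\Theta$ and $\mu(\Phi)$ over its
coordinates in $\cP^\varrho(\Theta)$. This function is lower semicontinuous. We call
a real function \emph{regular} if its restriction to each sublevel set of the
energy is continuous.

\begin{lemma}\label{lem:reg}
Let $\xi^j\to\xi$ in law, with bounded expected energies. Then the expected
energy of $\xi$ is at most their limit inferior, and $g(\xi^j)\to g(\xi)$ in law
for every regular $g$. The functions $\oK^v_t$ and $\oA^v_t$ are regular.
\end{lemma}

\begin{proof}
The first claim is lower semicontinuity. For the second it suffices to prove
$Eg(\xi^j)\to Eg(\xi)$ when $|g|\le1$. By Tietze's theorem, there is a continuous
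$g_R$ with $|g_R|\le1$ that equals $g$ where the energy is at most $R$. By Markov's
inequality, replacing $g$ by $g_R$ changes all these expectations by at most $C/R$.

For the third claim, let $(\omega^j,m^j,\mu^j)\to(\omega,m,\mu)$ with bounded
energy. Then $\mu^j_s\to\mu_s$ in $\cP^{2\eta}_\varrho(\bH)$ for all $s$, and we may
assume that $\omega^j_s\to\omega_s$ in $\bY$ for a.e.\ $s$. Let $G^j_s\in C(F)$ be
$\la b,v\ra$ or $\|\sigma^*v\|_\bU^2$ evaluated at $(\cdot,s,\omega^j_s,\mu^j_s)$,
and define $G_s$ likewise. Continuity and compactness of $F$ give $G^j_s\to G_s$ in
$C(F)$ for a.e.\ $s$. By \eqref{eq:basic}, $(G^j)$ is bounded in
$L^\gamma([0,T];C(F))$, so $G^j\to G$ in $L^1([0,T];C(F))$. The measures $m^j$ are
functionals of norm one on the latter space. They converge to $m$ on its dense
subspace $C([0,T]\times F)$, hence everywhere. Thus
$m^j(1_{[0,t]}G^j)\to m(1_{[0,t]}G)$.
\end{proof}

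In the first limit theorem the number of particles is fixed.

\begin{proposition}\label{prop:closed}
Let $(\theta^{j,1},\dots,\theta^{j,n},\mu^j)$, $j\ge1$, be $n$-systems with bounded
energies. Suppose that their spaces carry independent cylindrical Brownian
motions $W^{j,k}$ such that
\begin{equation}\label{eq:approx}
\oK^v_t(\theta^{j,k},\mu^j)-\Big\la\int_0^t\sigma^{j,k}_s\,dW^{j,k}_s,v\Big\ra\to0
\quad\text{in $L^4$, for all $k$, $t$ and $v\in\bH_\infty$.}
\end{equation}
Let $\Xi^j$ be continuous adapted processes in a fixed Polish space. If
$((\theta^{j,k})_k,\mu^j,\Xi^j)$ converges in law to $((\theta^k)_k,\mu,\Xi)$, then
$((\theta^k)_k,\mu)$ is a solution for the filtration generated by the $\theta^k$,
$(\mu_t)$ and $\Xi$.
\end{proposition}

\begin{proof}
The limit has finite energy by Lemma~\ref{lem:reg}. Let $\oL$ be one of the two
processes in \eqref{eq:mg}, and $\oL^j$ the same process for the $j$-th system.
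Replacing each $\oK^{v_k}$ in $\oL^j$ by the stochastic integral in
\eqref{eq:approx} gives a martingale $\widetilde\oL^j$. By Burkholder's inequality
and \eqref{eq:basic}, these martingales are bounded in $L^2$, and
$\oL^j_t-\widetilde\oL^j_t\to0$ in $L^2$.

Let $s<t$. Let $\zeta$ be a finite product of elements of $\sT_s$ applied to the
$\theta^k$ and of bounded continuous functions of $(\mu_u,\Xi_u)$, $u\le s$. Write
$\zeta^j$ for its value on the $j$-th space. Lemma~\ref{lem:reg} and the $L^2$ bound
give
\[
E[\zeta(\oL_t-\oL_s)]=\lim_jE[\zeta^j(\oL^j_t-\oL^j_s)]
=\lim_jE[\zeta^j(\widetilde\oL^j_t-\widetilde\oL^j_s)]=0 .
\]
The monotone class theorem yields \eqref{eq:mg}, and Lemma~\ref{lem:mg} applies.
\end{proof}

The second limit theorem concerns the mean field equation.

\begin{proposition}\label{prop:mf}
Let $x^j\to x$ in $\bH$ and $Q^j\in\cR^{n_j}(x^j)$, where either $n_j\to\infty$ or
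$n_j=0$ for all $j$. If $\w(Q^j,Q)\to0$, then $Q\in\cR^0(x)$.
\end{proposition}

\begin{proof}
The measures $\overline Q^j(d\mu,d\theta)=Q^j(d\mu)\mu(d\theta)$ converge weakly to
$\overline Q=Q(d\mu)\mu(d\theta)$. Indeed, $\mu\mapsto\int g(\mu,\theta)\mu(d\theta)$
is bounded and Lipschitz whenever $g$ is. Lower semicontinuity and the continuity
of $\varkappa$ give $Q\in\sJ(x)$, and clearly $X_0=x$ holds $\overline Q$-a.s.

Fix $\oL,s,t,\zeta$ as in \eqref{eq:Delta}. Burkholder's inequality and
\eqref{eq:basic} give $\sup_j\overline Q^j(\oL_s^2+\oL_t^2)<\infty$. By
Lemma~\ref{lem:reg}, $\oL_s,\oL_t\in L^2(\overline Q)$, and for bounded continuous
$\varphi$ on $\cP^\varrho(\Theta)$,
\[
Q(\varphi\Delta)=\overline Q\big(\varphi\zeta(\oL_t-\oL_s)\big)
=\lim_j\overline Q^j\big(\varphi\zeta(\oL_t-\oL_s)\big)=\lim_jQ^j(\varphi\Delta).
\]
If $n_j=0$, then $\Delta=0$ holds $Q^j$-a.s. Otherwise $Q^j$ is the law of the
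empirical measure $\mu$ of $n_j$ particles, and
\[
\Delta(\mu)=\frac1{n_j}\sum_{k=1}^{n_j}\zeta(\theta^k)(\oL_t-\oL_s)(\theta^k,\mu).
\]
By It\^o's formula, the $k$-th summand is a square integrable stochastic integral
with respect to $W^k$. The summands are therefore orthogonal, and
$Q^j(\Delta^2)\le C/n_j$. In both cases $Q(\varphi\Delta)=0$ for all $\varphi$, so
$\Delta=0$ holds $Q$-a.s. There are countably many $\Delta$, hence $Q(\cC^0(x))=1$.
\end{proof}

\subsection{An explicit scheme}

\begin{proposition}\label{prop:scheme}
Let $x\in\bH$, and let a filtered probability space carry independent cylindrical
Brownian motions $W^1,\dots,W^n$ and adapted controls $M^1,\dots,M^n$. For large $j$
there are adapted $\Omega$-valued $Z^{j,1},\dots,Z^{j,n}$ with $Z^{j,k}_0=\Pi_jx$,
\[
\av_kE\Phi(Z^{j,k})\le\varkappa(x),\qquad\sup_j\av_kE\Psi(Z^{j,k})<\infty,
\]
such that \eqref{eq:approx} holds for $\theta^{j,k}=(Z^{j,k},M^k)$, their empirical
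measure $\mu^j$, and $W^{j,k}=W^k$.
\end{proposition}

\begin{proof}
\emph{Step 1: Construction.}
Take $j$ so large that $\|x\|_\bV\le j$ and $\|\cdot\|_\bV\le j|\cdot|$. For
$y\in\bH_j^n$ let $c(y)=1\vee j^{-1}(\av_k\|y^k\|_\bV^2)^{1/2}$. The map
$y\mapsto y/c(y)$ is the projection onto a ball, so it is $1$-Lipschitz for the
Hilbert norm of $\bV^n$. For $\delta>0$ define
\[
U^k_t=\Pi_jx+\int_0^t\Pi_jb^k_s\,ds+\int_0^t\Pi_j\sigma^k_s\,dW^k_s,\qquad
\hU_t=U_{(t-\delta)^+},\qquad Z_t=\hU_t/c(\hU_t),
\]
where $b^k_s$ and $\sigma^k_s$ are $b$ and $\us$ at $(\fm_s(M^k),s,Z^k_s,\sS_n(Z_s))$.
This determines the processes successively on $[0,\delta]$, $[\delta,2\delta]$, and
so on. As $Z$ stays in a compact subset of $\bH_j^n$, Condition~\ref{cond1} bounds
$\Pi_jb^k$ and $\sigma^k$ uniformly in $\delta$. So for fixed $j$, all moments of
$\sup_t|U^k_t|$ are bounded in $\delta$, and $\sup_tE|U^k_t-\hU^k_t|^4\to0$ as
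$\delta\to0$.

Write $c=c(\hU_s)$ and $q=\av_i|Z^i_s|^2$. If $c>1$, then $q\ge1$ by the choice of
$j$. In all cases $(c-1)(cq-1)\ge0$, that is, $c(1+q)\le1+c^2q$. Multiplying
\eqref{eq:coe} at $Z^k_s$ by $c$, and using \eqref{eq:lin}, we obtain
\begin{equation}\label{eq:coe2}
\la b^k_s,\hU^k_s\ra+\cN(Z^k_s)\le\lambda g^k_s,\qquad\|\sigma^k_s\|^2\le\lambda g^k_s,
\qquad g^k_s:=1+|\hU^k_s|^2+\av_i|\hU^i_s|^2 .
\end{equation}

\emph{Step 2: The energy.}
Fix $j$ and $p\ge1$. In this step $o(1)$ refers to $\delta\to0$, uniformly in $t$. Put
\[
h^k_s=|\hU^k_s|^{2p-2}g^k_s,\qquad u(t)=1+\av_kE\sup_{s\le t}|U^k_s|^{2p}.
\]
H\"older's inequality for $\av_k$ gives $\av_kEh^k_s\le3u(s)$. By It\^o's formula,
\[
|U^k_t|^{2p}\le|x|^{2p}
+p\int_0^t|U^k_s|^{2p-2}\big(2\la b^k_s,U^k_s\ra+(2p-1)\|\sigma^k_s\|^2\big)\,ds+S^k_t,
\]
where $S^k=2p\int_0^\cdot|U^k_s|^{2p-2}\la U^k_s,\sigma^k_s\,dW^k_s\ra_\bH$ is a
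martingale. By Step~1, replacing $U$ by $\hU$ in the time integral costs at most a
random variable $\varepsilon^k$ with $E\varepsilon^k=o(1)$. Hence \eqref{eq:coe2} and
$|Z^k|\le|\hU^k|$ give
\begin{equation}\label{eq:ito}
|U^k_t|^{2p}+2p\int_0^t|Z^k_s|^{2p-2}\cN(Z^k_s)\,ds
\le|x|^{2p}+\lambda p(2p+1)\int_0^th^k_s\,ds+S^k_t+\varepsilon^k .
\end{equation}
Lemma~\ref{app:ineq}~(a), Young's inequality and the same replacement yield
\begin{align*}
E\sup_{s\le t}|S^k_s|
&\le6p\,E\Big[\sup_{s\le t}|U^k_s|^p
\Big(\int_0^t|U^k_s|^{2p-2}\|\sigma^k_s\|^2ds\Big)^{1/2}\Big]\\
&\le\tfrac12E\sup_{s\le t}|U^k_s|^{2p}+18\lambda p^2\int_0^tEh^k_s\,ds+o(1).
\end{align*}
Taking suprema in \eqref{eq:ito} and averaging, we find
\[
u(t)\le1+2|x|^{2p}+6\lambda p(1+20p)\int_0^tu(s)\,ds+o(1),
\]
so $u(T)\le\varkappa_p(x)+o(1)$ by Gronwall's lemma. Taking expectations in
\eqref{eq:ito} then gives
$\av_kE\int_0^T|Z^k_s|^{2p-2}\cN(Z^k_s)\,ds\le\varkappa'_p(x)+o(1)$. We use the first
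bound with $p=\eta$ and the second with $p=1$ and $p=\beta/2+1$:
\[
\av_kE\Big[\sup_{t\le T}|U^k_t|^{2\eta}+\int_0^T(1+|Z^k_s|^\beta)\cN(Z^k_s)\,ds\Big]
\le\varkappa(x)-1+o(1).
\]
Choose $\delta=\delta_j$ such that the left side is at most $\varkappa(x)$ and
$\sup_{k,t}E|U^k_t-\hU^k_t|^4\le1/j$. Let $Z^j$ be the resulting $Z$. Then
$\av_kE\Phi(Z^{j,k})\le\varkappa(x)$.

\emph{Step 3: The remaining claims.}
The Lipschitz property gives $[Z^k]\le\sum_i[U^i]$, so Lemma~\ref{lem:holder} bounds
$E\Psi(Z^k)$ uniformly in $j$. Next, $|\hU^k_t-Z^k_t|\le|\hU^k_t|1_{\{c(\hU_t)>1\}}$.
The event has probability at most $C/j^2$, and $\hU^k_t$ is bounded in $L^{2\eta}$ with
$2\eta>4$. Thus $Z^k_t-U^k_t\to0$ in $L^4$ as $j\to\infty$. Once $v\in\bH_j$, the
expression in \eqref{eq:approx} equals $\la Z^k_t-U^k_t,v\ra$.
\end{proof}

\subsection{Proof of Theorem \ref{thm} (i)}
Let $n\ge1$ and $x\in\bH$. Consider either the scheme with constant controls or an
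arbitrary sequence in $\cC^n(x)$. In both cases \eqref{eq:approx} holds, and the laws
on $\Theta^n$ are tight because $E\Psi$ is bounded. The map $\sS_n$ is continuous into
$\cP^\varrho(\Theta)$. By Proposition~\ref{prop:closed} with constant $\Xi^j$, and by
the energy bound in Lemma~\ref{lem:reg}, every limit point is in $\cC^n(x)$. So
$\cC^n(x)$ is nonempty and weakly compact, and the same holds for its image
$\cR^n(x)$. This image lies in a $\w$-compact set $\sK_R$, on which the weak and
Wasserstein topologies agree.

The set $\cR^0(x)$ lies in some $\sK_R$ and is closed by Proposition~\ref{prop:mf}.
It is nonempty by (ii), which we prove next. \qed

\subsection{Proof of Theorem \ref{thm} (ii)}
The sequence lies in a compact set $\sK_R$ by Lemmas~\ref{lem:comp}
and~\ref{lem:holder}. Apply Proposition~\ref{prop:mf} to its convergent
subsequences. \qed

\subsection{Proof of Theorem \ref{thm} (iii)}
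Choose $Q^n\in\cR^n(x^n)$ with $Q^n(\psi)\ge V^n_\psi(x^n)-1/n$. By (ii), there is a
subsequence that realizes the limit superior and converges to some $Q\in\cR^0(x^0)$.
By Lemma~\ref{app:W}~(a), the limit superior is at most $Q(\psi)\le V^0_\psi(x^0)$. \qed

\subsection{Proof of Theorem \ref{thm} (iv)}
Let $Q^0\in\cR^0(x^0)$. In Steps 1--4 we fix $n$; the constants $C$ do not depend on it.

\smallskip\noindent\emph{Step 1: Conditionally independent copies.}
Let $(\mu,\theta^1,\dots,\theta^n)$ have the law
$Q^0(d\mu)\mu(d\theta^1)\cdots\mu(d\theta^n)$, and write $\theta^k=(X^k,M^k)$. Use the
natural filtration of the $\theta^k$, with $\mu$ known at time zero. Given $\mu$, the
$\theta^k$ are independent solutions of the mean field equation, so \eqref{eq:mg} holds.
Lemma~\ref{lem:mg} provides driving Brownian motions $W^1,\dots,W^n$. By
Lemma~\ref{app:W}~(b), applied conditionally on $\mu$, and dominated convergence,
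\[
\varepsilon_n:=E\int_0^T\w_2^\bX(\sS_n(X_s),\mu_s)^2\,ds\to0,\qquad
\varepsilon'_n:=E\,\w^\Theta_\varrho(\sS_n(\theta^1,\dots,\theta^n),\mu)^\varrho\to0
\]
as $n\to\infty$. We also note that, for $y\in\bH^n$,
\begin{equation}\label{eq:tri}
\w_2^\bX(\sS_n(y),\mu_s)^2\le2\av_k\|y^k-X^k_s\|_\bX^2+2\w_2^\bX(\sS_n(X_s),\mu_s)^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: The particles.}
Run the scheme from $x^n$ with these $W^k$ and $M^k$. By tightness, a subsequence of
$(\mu,(\theta^k)_k,Z^j)$ converges in law as $j\to\infty$. We denote the limit by
$(\mu,(\theta^k)_k,Y)$, as the law of the first two entries does not change. Let $\nu$
be the empirical measure of $(Y^k,M^k)_{k\le n}$.

Apply Proposition~\ref{prop:closed} twice with $\Xi^j_t=(\mu,X_t,Z^j_t)$, once to the
copies and once to the scheme. It shows that $((X^k,M^k)_k,\mu)$ and
$((Y^k,M^k)_k,\nu)$ are solutions for the \emph{same} filtration, the one generated by
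$\mu$, $X$, $Y$ and $M$. As in (i), the law $Q^n$ of $\nu$ belongs to $\cR^n(x^n)$.

We make no claim that the two solutions share their Brownian motions. Each of their
stochastic integrals is, by \eqref{eq:SE}, adapted to the common filtration, and is
therefore a martingale for it. So the martingale part $I^k$ of $Y^k-X^k$ is a
continuous square integrable $\bH$-valued martingale, with
\begin{equation}\label{eq:I}
\la I^k_t,v\ra=\oK^v_t((Y^k,M^k),\nu)-\oK^v_t(\theta^k,\mu),\qquad v\in\bH_\infty .
\end{equation}

\smallskip\noindent\emph{Step 3: The inequality that survives the limit.}
With $d(t)=\av_kE\|Y^k_t-X^k_t\|_\bX^2$, we claim that
\begin{equation}\label{eq:key}
\av_kE\|I^k_t\|_\bX^2\le C\int_0^td(s)\,ds+C\varepsilon_n .
\end{equation}
The functionals $\la\cdot,v\ra$, $v\in\bH_\infty$, separate the points of $\bX$, so
they are dense in its dual. Gram--Schmidt gives $v_i\in\bH_\infty$ with
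$\|z\|_\bX^2=\sum_i\la z,v_i\ra^2$ for $z\in\bX$. Let $I^{j,k}_t(v)$ be the right side of
\eqref{eq:I} with $Z^j$ and its empirical measure in place of $Y$ and $\nu$. The scheme
and the copies do share their noise. Thus, by \eqref{eq:approx},
\[
I^{j,k}_t(v)-\Big\la\int_0^t(\sigma^{j,k}_s-\sigma^k_s)\,dW^k_s,v\Big\ra\to0\quad\text{in }L^2,
\]
where $\sigma^{j,k}$ belongs to the scheme and $\sigma^k$ to the copies. For fixed $l$,
It\^o's isometry in $\bX$, \eqref{eq:lip} and \eqref{eq:tri} give, as $j\to\infty$,
\[
\av_kE\sum_{i\le l}I^{j,k}_t(v_i)^2
\le C\av_kE\int_0^t\|Z^{j,k}_s-X^k_s\|_\bX^2\,ds+C\varepsilon_n+o(1).
\]
The variables on the left are nonnegative regular functions of $(\mu,(\theta^k)_k,Z^j)$.
The time integral on the right is regular by bounded convergence, and it is bounded in
$L^2$. By Lemma~\ref{lem:reg} we may let $j\to\infty$, with Fatou's lemma on the left
and uniform integrability on the right. Letting $l\to\infty$ proves \eqref{eq:key}.

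\smallskip\noindent\emph{Step 4: Gronwall's argument.}
By \eqref{eq:growth2}, Lemma~\ref{app:ito} applies to $Y^k-X^k$. The stochastic integral
in it is a martingale, since $\sup_t|Y^k_t-X^k_t|$ and $I^k_T$ are square integrable.
Both paths have the control $M^k$, so \eqref{eq:mono} gives
\[
E\|Y^k_t-X^k_t\|_\bX^2\le\|x^n-x^0\|_\bX^2
+CE\int_0^t\big(\|Y^k_s-X^k_s\|_\bX^2+\w_2^\bX(\nu_s,\mu_s)^2\big)ds+E\|I^k_t\|_\bX^2 .
\]
Average over $k$ and insert \eqref{eq:tri} and \eqref{eq:key}. As $d$ is bounded,
Gronwall's lemma yields
\begin{equation}\label{eq:gron}
\sup_{t\le T}d(t)\le C\big(\|x^n-x^0\|_\bX^2+\varepsilon_n\big).
\end{equation}

\smallskip\noindent\emph{Step 5: Conclusion.}
Let $\pi^n$ be the average over $k$ of the laws of $(X^k,Y^k)$ on $\Omega^2$. Since $Q^0$
and all $Q^n$ lie in one $\sK_R$, the sequence $(\pi^n)$ is tight and $\pi^n(m_\Omega^\alpha)$
is bounded. By \eqref{eq:gron}, every limit point integrates the bounded continuous
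function $\int_0^T1\wedge\|\omega_s-\omega'_s\|_\bV\,ds$ to zero, so it is carried by the
diagonal. As $\varrho<\alpha$, it follows that $\pi^n(m_\Omega^\varrho)\to0$. Matching
$(Y^k,M^k)$ with $(X^k,M^k)$, we conclude that
\[
\w(Q^n,Q^0)\le\big(E\,\w^\Theta_\varrho(\nu,\mu)^\varrho\big)^{1/\varrho}
\le\pi^n(m_\Omega^\varrho)^{1/\varrho}+(\varepsilon'_n)^{1/\varrho}\to0 .
\]
This proves (iv). \qed

\subsection{Proof of Theorem \ref{thm} (v)}
Given $Q^0\in\cR^0(x^0)$, take $Q^n$ from (iv). Lemma~\ref{app:W}~(a) gives
$Q^0(\psi)\le\liminf_nQ^n(\psi)\le\liminf_nV^n_\psi(x^n)$. Take the supremum over $Q^0$. \qed

\subsection{Proof of Theorem \ref{thm} (vi)}
By (iii) and (v), $V^n_\psi(x^n)\to V^0_\psi(x^0)$ whenever $x^n\to x^0$. Apply
Lemma~\ref{app:cc}. \qed

\subsection{Proof of Theorem \ref{thm} (vii)}
Let $x^n\to x^0$. Applying (ii) to maximizers shows that
$\max_{Q\in\cR^n(x^n)}\w(Q,\cR^0(x^0))\to0$. The functions $\w(\cdot,\cR^n(x^n))$ are
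$1$-Lipschitz and, by (iv), tend to zero pointwise on the compact set $\cR^0(x^0)$, hence
uniformly on it. So $\mathsf h(\cR^n(x^n),\cR^0(x^0))\to0$, and Lemma~\ref{app:cc}
finishes the proof. \qed

\appendix
\section{Standard auxiliary results}\label{sec:app}

\subsection{Convergence of measures and functions}
\begin{lemma}\label{app:W}
Let $E$ be a complete separable metric space and $p\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Convergence in $\cP^p(E)$ is equivalent to weak convergence together with uniform
integrability of the $p$-th power of the distance to a point. If $g$ is lower (upper)
semicontinuous with growth of order at most $p$, then $\mu\mapsto\mu(g)$ is lower (upper)
semicontinuous on $\cP^p(E)$.
\item If $\xi^1,\xi^2,\dots$ are independent with law $\mu\in\cP^p(E)$, then
$E\,\w^E_p(\sS_n(\xi^1,\dots,\xi^n),\mu)^p$ tends to zero and is at most $2^p\|\mu\|_{p,E}^p$.
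\end{enumerate}
\end{lemma}

The first assertion is \cite[Theorem~6.9]{V}. The second follows from it by adding a
multiple of one plus the $p$-th power of the distance to $\pm g$, which makes the function
nonnegative. In (b), the first assertion and the strong law give a.s.\ convergence. The
majorant $2^{p-1}(\|\sS_n\|_{p,E}^p+\|\mu\|_{p,E}^p)$ is uniformly integrable and has mean
$2^p\|\mu\|_{p,E}^p$.

\begin{lemma}\label{app:cc}
Let $f_n,f$ be maps between metric spaces with $f_n(x^n)\to f(x)$ whenever $x^n\to x$. Then
$f$ is continuous and $f_n\to f$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Filling gaps with $x$ shows that $f_{n_i}(x_i)\to f(x)$ whenever $x_i\to x$ and $(n_i)$ is
strictly increasing. Choosing $n_i$ with $f_{n_i}(x_i)$ within $1/i$ of $f(x_i)$ gives
continuity. Hence the distance of $f_{n_i}(x_i)$ and $f(x_i)$ tends to zero for all such
sequences, which gives uniform convergence on compact sets.
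\end{proof}

\subsection{Stochastic calculus}
Filtrations are augmented where needed, which does not affect continuous martingales. For
the next lemma see \cite[Proposition~IV.4.7 and Theorem~I.2.1]{RY}.

\begin{lemma}\label{app:ineq}
\textup{(a)} A real continuous local martingale $S$ with $S_0=0$ satisfies
$E\sup_{s\le t}|S_s|\le3E\la S\ra_t^{1/2}$.

\textup{(b)} If a continuous $\bV$-valued process satisfies
$E\|U_t-U_s\|_\bV^4\le c|t-s|^2$, then its H\"older seminorm of a given order below $1/4$ has
mean at most $Cc^{1/4}$, where $C$ depends only on $T$ and the order.
\end{lemma}

The representation theorem is \cite[Corollary~6]{O}; see also \cite[Theorem~8.2]{DZ}.

\begin{lemma}\label{app:rep}
Let $H$ and $U$ be separable Hilbert spaces and $g$ a progressively measurable
$L_2(U;H)$-valued process with $E\int_0^T\|g_s\|_{L_2}^2ds<\infty$. Let $(K^v)$ be real
continuous martingales starting at zero, indexed additively by a dense subgroup of $H$, with
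quadratic variations $\int_0^\cdot\|g_s^*v\|_U^2ds$. Then a standard extension carries a
cylindrical Brownian motion $W$ over $U$ with $K^v=\la\int_0^\cdot g_s\,dW_s,v\ra_H$ for all
these $v$.
\end{lemma}

The energy identity is due to Krylov and Rozovskii \cite{KR}. In the form below, for a general
martingale, it is the continuous case of \cite[Theorem~2.1]{GS}.

\begin{lemma}\label{app:ito}
Let $z\in\bX$, let $I$ be a continuous square integrable $\bX$-valued martingale with $I_0=0$,
and let $B$ be progressively measurable with paths in $L^{\alpha/(\alpha-1)}([0,T];\bY^*)$. If
$U=z+\int_0^\cdot B_s\,ds+I$ has paths in $L^\alpha([0,T];\bY)$, then $U$ is continuous in $\bX$ and
\[
\|U_t\|_\bX^2=\|z\|_\bX^2+2\int_0^t\la U_s,B_s\ra_\bY\,ds+2\int_0^t\la U_s,dI_s\ra_\bX+\la I\ra_t,
\]
where $\la I\ra$ is the scalar quadratic variation, so that $E\la I\ra_t=E\|I_t\|_\bX^2$.
\end{lemma}

\end{document}
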